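# Simultaneous Bounds on Flavor-Violating Z Interactions of the Left-Handed Top Quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two sum rules that express the left-handed $Ztu$ and $Ztc$ couplings through the closure of two unitarity triangles. They give bounds that hold when all twelve flavor-violating (FV) $Z$ couplings to quarks are present with arbitrary phases. At 95% CL we find $|g_L^{tu}|<1.0\times10^{-3}$ and $|g_L^{tc}|<2.6\times10^{-3}$. The corresponding $t\to Zq$ rates are 17 and 5 times below the ATLAS limits. If FV is confined to the top quark, $|g_L^{tu}|<9.4\times10^{-5}$. We assume that the couplings arise from gauge-invariant operators at or above 1 TeV, with no accompanying four-fermion operators. We also show that recently quoted $\mathcal O(10^{-9})$ bounds on the light-quark couplings rest on an incorrect matching.

## I. Introduction

In the Standard Model (SM), the $Z$ boson changes quark flavor only through loops. Heavy new physics can generate such couplings at tree level, through the dimension-six operators of the SM effective field theory (SMEFT) [2]. Rare meson decays constrain the couplings of the five light quarks [3, 4]. Those of the top quark are searched for at the LHC [5, 6].

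Abu-Ajamieh, Ahriche, Kumbhakar and Okada [1] recently collected bounds for all six quark pairs, taking the couplings to be real. For $tu$ and $tc$ they obtained $4.4\times10^{-3}$ and $6.4\times10^{-3}$ from top decays. They derived no bound on these two couplings from meson data.

Gauge invariance does connect the left-handed top couplings to $B$ physics. Fox et al. [7] observed that they shift the measured $V_{ub}$ and $V_{cb}$, and bounded them assuming no cancellations. Bobeth et al. [8] computed the one-loop contribution of the relevant operators to meson mixing. Silvestrini and Valli [9] used the leading logarithm to bound one coefficient at a time. Low-energy fits of top operators appear in [10], and the induced non-unitarity of the CKM matrix is studied in [11].

Bounds on one coupling at a time can be evaded. Rare decays see the top couplings mainly through an induced $Zbq$ or $Zsd$ vertex, which a tree-level vertex can cancel. In meson mixing, a right-handed $Zbq$ coupling can cancel the top contribution. To our knowledge, only the collider limits have been shown to hold when the down-type couplings of both chiralities are free and complex.

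In this work we obtain stronger bounds in that general setting. We isolate each left-handed top coupling in a sum rule, and we bound every term that could cancel it by measured rare-decay rates. The sum rules compare tree-level CKM elements with their values inferred from mixing, a comparison familiar as a test of the SM [12]. The right-handed top couplings are not improved.

Section II sets out the framework, Section III derives the bounds, and Section IV concludes.

## II. The Framework

We use the parameterization of [1],

$$
\mathcal L=-Z_\mu\sum_{i,j}\bar f_i\gamma^\mu\left(g_L^{ij}P_L+g_R^{ij}P_R\right)f_j ,\tag{1}
$$

with complex Hermitian matrices $g_{L,R}$. We measure deviations from the SM in units of $g_Z=2M_Z/v=0.741$, where $v=246.2$ GeV. The deviations are called $\delta$ for left-handed up quarks, and $L$ and $R$ for left- and right-handed down quarks. Thus $|g_L^{ti}|=g_Z|\delta_{it}|$ for $i=u,c$.

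At dimension six, Eq. (1) arises from $Q^{(1)}_{\varphi q}$, $Q^{(3)}_{\varphi q}$, $Q_{\varphi u}$ and $Q_{\varphi d}$ [2], with coefficients $C_1,C_3,C_u,C_d$. Let $V$ be the unitary matrix relating the two left-handed mass bases. In the down-quark basis [8],

$$
U\equiv V^\dagger\delta V=-\frac{v^2}{2}(C_1-C_3),\qquad L=-\frac{v^2}{2}(C_1+C_3),\qquad R=-\frac{v^2}{2}C_d .\tag{2}
$$

The matrix measured in charged-current decays is

$$
W=V(1+v^2C_3)=V(1+U-L).\tag{3}
$$

We make two assumptions:

1. Only these four operators are present at the scale $\Lambda$ of new physics, with $1\ \text{TeV}\le\Lambda\lesssim10$ TeV.
2. The flavor-diagonal $Z$ couplings have their SM values, as in [1].

All $Z$ couplings are defined at the weak scale. We consider three nested cases, with arbitrary phases in each:

- **Case I:** only the four top couplings $g^{tu}_{L,R}$ and $g^{tc}_{L,R}$ are present.
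- **Case II:** all left-handed FV couplings are present as well.
- **Case III:** all twelve FV couplings are present.

## III. Bounds on the FV Z Interactions

Table I collects the results. They follow from the formulas and inputs displayed below, without a numerical fit.

| | $\lvert g_L^{tu}\rvert$ | $\lvert g_L^{tc}\rvert$ | Br$(t\to Zu_L)$ | Br$(t\to Zc_L)$ |
|---|---|---|---|---|
| ATLAS [5], used in [1] | $4.3\times10^{-3}$ | $6.2\times10^{-3}$ | $6.2\times10^{-5}$ | $1.3\times10^{-4}$ |
| Case III | $1.0\times10^{-3}$ | $2.6\times10^{-3}$ | $3.6\times10^{-6}$ | $2.3\times10^{-5}$ |
| Case II | $2.4\times10^{-4}$ | $1.0\times10^{-3}$ | $1.9\times10^{-7}$ | $3.5\times10^{-6}$ |
| Case I | $9.4\times10^{-5}$ | $7.3\times10^{-4}$ | $3.0\times10^{-8}$ | $1.8\times10^{-6}$ |

*Table I. Upper limits at 95% CL. Our limits on the couplings include a 20% allowance for higher orders.*

### A. Direct Searches

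With $f(y)=(1-y)^2(1+2y)$, the ratio of the tree-level $t\to Zq$ and $t\to Wb$ widths gives

$$
\text{Br}(t\to Zq)=\frac{v^2}{2M_Z^2}\,\frac{f(M_Z^2/m_t^2)}{f(M_W^2/m_t^2)}\left(|g_L^{tq}|^2+|g_R^{tq}|^2\right)=3.36\left(|g_L^{tq}|^2+|g_R^{tq}|^2\right).\tag{4}
$$

The first row of Table I follows from the ATLAS limits. These were derived for dipole vertices, and we apply them to Eq. (1) as was done in [1]. A recent simultaneous fit by CMS [6] reports limits similar to or tighter than the earlier searches. Our numerical comparisons refer to ATLAS.

### B. Meson Oscillation

**Tree level.** For the $B_q$ system, with $q=d,s$, exchange of a $Z$ gives

$$
\mathcal H=\frac{1}{2M_Z^2}\left[g_L^2\,O_{LL}+g_R^2\,O_{RR}+2g_Lg_R\,O_{LR}\right],\qquad O_{XY}=(\bar q\gamma_\mu P_Xb)(\bar q\gamma^\mu P_Yb).\tag{5}
$$

The same form holds for $K$ and $D$ mesons. Both vertices change flavor, so the coefficient of $O_{LL}$ is $c_1=g_L^2/2M_Z^2$. Ref. [1] instead takes $c_1$ to be linear in the coupling. With its inputs and $g_R=0$, the limits $|g_L|<M_Z\sqrt{2|c_1|}$ are as follows.

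| | $cu$ | $sd$ | $bd$ | $bs$ |
|---|---|---|---|---|
| Quoted in [1] | $3.5\times10^{-9}$ | $4.6\times10^{-9}$ | $1.1\times10^{-7}$ | $5.3\times10^{-6}$ |
| From Eq. (5) | $1.1\times10^{-4}$ | $1.3\times10^{-4}$ | $6.2\times10^{-4}$ | $4.3\times10^{-3}$ |

With both chiralities present we need $\rho=\langle O_{LR}\rangle/\langle O_{LL}\rangle$ at the weak scale. Leading-order QCD running [13] gives

$$
\rho=-\eta^{-6/23}\left[2\eta^{3/23}r_5+\tfrac23\left(\eta^{-24/23}-\eta^{3/23}\right)r_4\right]\simeq-3.7 .\tag{6}
$$

Here $\eta=\alpha_s(m_t)/\alpha_s(m_b)=0.48$. The numbers $r_4\simeq1.7$ and $r_5\simeq0.9$ are the lattice ratios $\langle O_{4,5}\rangle/\langle O_1\rangle$ for $B_q$ mesons [14]. In setting limits we use the larger value $|\rho|=4.2$.

Since $|\rho|>1$, the tree amplitude $g_L^2+g_R^2+2\rho g_Lg_R$ vanishes along two real directions. By itself it therefore does not bound $|g_L|^2+|g_R|^2$.

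**One loop.** Let $\hat\lambda_q$ be the value of $V_{tq}^*V_{tb}$ obtained by interpreting the measured mixing amplitude with the SM formula. Define also the tree-level quantity

$$
\lambda_q=-\left(W_{uq}^*W_{ub}+W_{cq}^*W_{cb}\right).\tag{7}
$$

In the SM, $\hat\lambda_q=\lambda_q$. Equation (3) gives $W^\dagger W=1+2(U-L)$ to first order, and hence

$$
W_{tq}^*W_{tb}=\lambda_q+2(U-L)_{qb}.\tag{8}
$$

We now use the one-loop running and matching of Ref. [8], Secs. 3 and 4. Adding Eq. (5) and suppressing the indices $qb$, the amplitude is

$$
\hat\lambda_q^2=(W_{tq}^*W_{tb})^2+\frac{xv^2\lambda_q}{S_0}\left[(C_1+\rho\,C_d)H_1-C_3H_2\right]+\kappa\left(L^2+R^2+2\rho LR\right).\tag{9}
$$

The terms of [8] proportional to $S_0C_3$ are contained in $(W_{tq}^*W_{tb})^2$. We take $x=\overline m_t^2/M_W^2=4.1$, for which the Inami–Lim functions [15] are $S_0=2.306$ and $Y_0=0.942$. The remaining quantities are

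$$
H_1=\ln\frac{\Lambda}{M_W}-\frac{x-7}{4(x-1)}-\frac{x^2-2x+4}{2(x-1)^2}\ln x,\qquad H_2=H_1+\frac{16Y_0}{x},\qquad \kappa=\frac{16\pi^2v^2}{M_W^2S_0}=643.\tag{10}
$$

The last term of Eq. (9) is of second order in the coefficients. We keep it because it has no loop suppression.

Two renormalizable models provide checks on Eq. (9).

- A down-type singlet quark has $U=0$. The middle term becomes $-8(Y_0/S_0)\lambda_q(W^\dagger W)_{qb}$, which is the known result [16].
- An up-type singlet of mass $M$ has $L=0$ and CKM factor $-2U$. Its box with the top quark contributes $-4\lambda_qU\,S_0(x,M^2/M_W^2)/S_0$. For large $M$,
$$
S_0\!\left(x,\frac{M^2}{M_W^2}\right)\to\frac x4\left[\ln\frac{M^2}{M_W^2}-\frac{3}{x-1}-\frac{x^2-8x+4}{(x-1)^2}\ln x\right].
$$
This equals $x(H_1+H_2)/4$ at $\Lambda=e^{-3/4}M$, as Eq. (9) requires.

Substituting Eqs. (2) and (8) into Eq. (9) gives

$$
\hat\lambda_q^2=\lambda_q^2+2\lambda_q\left(G_q-k\,U_{qb}\right),\qquad G_q=k_2L-\rho k_1R+\frac{\kappa}{2\lambda_q}\left(L^2+R^2+2\rho LR\right),\tag{11}
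$$

where

$$
k_1=\frac{xH_1}{S_0}=3.25+1.78\ln\frac{\Lambda}{1\ \text{TeV}},\qquad k_2=\frac{8Y_0}{S_0}-2=1.27,\qquad k=k_1+k_2\ge4.52 .\tag{12}
$$

The coefficient $k$ includes the shift of the tree-level CKM elements, and it has no zero in the allowed range of $\Lambda$. The term $G_q$ contains all the down-type couplings that could cancel $U_{qb}$. We bound it next.

### C. Bounds from Meson Decays into Leptons

The part of the $b\to q\mu^+\mu^-$ Hamiltonian with an axial muon current is

$$
\mathcal H_A=\frac1{v^2}\,\bar q\gamma^\mu\left[(z_0+L)P_L+RP_R\right]b\;\bar\mu\gamma_\mu\gamma_5\mu ,\qquad z_0=\frac{M_W^2Y_0}{2\pi^2v^2}\lambda_q=5.1\times10^{-3}\lambda_q .\tag{13}
$$

Here $z_0$ is the SM contribution. Loops containing the top couplings also contribute to Eq. (13). We absorb them into $L$, which changes Eq. (11) only at higher order.

Define $z_\pm=z_0+L\pm R$. The leptonic width is

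$$
\Gamma(B_q\to\mu^+\mu^-)=\frac{f_{B_q}^2m_{B_q}m_\mu^2}{8\pi v^4}\sqrt{1-\frac{4m_\mu^2}{m_{B_q}^2}}\;|z_-|^2 .\tag{14}
$$

It depends on $g_L-g_R$ only, so a second decay is needed to constrain both chiralities.

For a pseudoscalar $P$, the vector and axial muon currents in $B\to P\mu^+\mu^-$ do not interfere after angular integration. The rate is therefore at least its axial part. That part is proportional to $|z_+|^2$ and is free of photon-mediated charm loops. For negligible lepton masses it has the same form factor and spectrum as $B\to\pi\ell\nu$ (by isospin) or $B\to K\nu\bar\nu$. Comparing the couplings gives

$$
|z_+^d|^2\le2|W_{ub}|^2\,\frac{\Gamma(B^+\to\pi^+\mu^+\mu^-)}{\Gamma(B^0\to\pi^-\ell^+\nu)},\qquad |z_+^s|^2\le6|V_\nu|^2\,\frac{\Gamma(B^+\to K^+\mu^+\mu^-)}{\Gamma(B^+\to K^+\nu\bar\nu)_{\rm SM}} .\tag{15}
$$

The last denominator is the short-distance lattice prediction [17], which serves only as an integral of the form factor. The coupling used in that prediction is $|V_\nu|=|V_{ts}V_{tb}|\alpha X_t/(2\pi\sin^2\theta_W)=3.3\times10^{-4}$.

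We use the following inputs, taken from [18] unless stated otherwise.

- **$B^0\to\mu\mu$.** With $f_B=190$ MeV, Eq. (14) gives $\text{Br}=0.053\,|z_-^d|^2$. The 95% CL limit is $1.9\times10^{-10}$ [19].
- **$B_s\to\mu\mu$.** With $f_{B_s}=230$ MeV and the shorter $B_s$ lifetime, 1.43 ps, we have $\text{Br}\ge0.074\,|z_-^s|^2$ for any phase. The measured value is $(3.34\pm0.27)\times10^{-9}$.
- **$B^+\to\pi^+\mu\mu$.** The branching ratio is $(1.78\pm0.23)\times10^{-8}$. We use $\text{Br}(B^0\to\pi^-\ell^+\nu)=(1.50\pm0.05)\times10^{-4}$ and $\tau_{B^+}/\tau_{B^0}=1.076$.
- **$B^+\to K^+\mu\mu$.** The branching ratio is $(4.53\pm0.35)\times10^{-7}$, and the neutrino prediction is $(4.97\pm0.37)\times10^{-6}$ [17].

At 95% CL these give

$$
|z_-^d|<6.0\times10^{-5},\quad |z_+^d|<6.5\times10^{-5},\quad |z_-^s|<2.3\times10^{-4},\quad |z_+^s|<2.7\times10^{-4}.\tag{16}
$$

Equations (10), (12) and (13) imply $\kappa z_0=(k_2+2)\lambda_q$. Eliminating $L$ and $R$ from $G_q$ then yields

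$$
G_q=\frac{\kappa}{4\lambda_q}\left[(1+\rho)z_+^2+(1-\rho)z_-^2\right]-(z_++z_-)-\frac{\rho(k+2)}{2}(z_+-z_-)+\left(1-\frac{k_2}{2}\right)z_0 .\tag{17}
$$

This vanishes at the SM point $z_\pm=z_0$, as it must.

We apply the triangle inequality with $k=4.52$, $|\lambda_d|=8.3\times10^{-3}$ and $|\lambda_s|=40.4\times10^{-3}$. In Case II we have $z_+=z_-$, so $\rho$ drops out. Listing the quadratic, linear and constant terms in turn,

$$
\begin{aligned}
\text{Case II:}\quad&|G_d|<(0.14+0.12+0.02)\times10^{-3},&&|G_s|<(0.42+0.46+0.08)\times10^{-3},\\
\text{Case III:}\quad&|G_d|<(0.62+1.71+0.02)\times10^{-3},&&|G_s|<(2.02+6.81+0.08)\times10^{-3}.
\end{aligned}\tag{18}
$$

In Case I, $G_q=0$. These limits cover all phases, including solutions in which new physics reverses the sign of the SM amplitude.

We also need rough limits on the $cu$ and $sd$ couplings. The charm analogues of Eqs. (14) and (15) use the 90% CL limits $\text{Br}(D^0\to\mu\mu)<3.1\times10^{-9}$ and $\text{Br}(D^+\to\pi^+\mu\mu)<6.7\times10^{-8}$. They give $|z_-|<7\times10^{-4}$ and $|z_+|<10^{-3}$, so $|\delta_{uc}|<8.5\times10^{-4}$. We relax this to $1.2\times10^{-3}$ in Case III.

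In Case II, $D$ mixing gives $|\delta_{uc}|<1.5\times10^{-4}$. The decays $K^+\to\pi^+\nu\bar\nu$ and $K_{L,S}\to\mu\mu$ keep $|L_{ds}|$ well below $10^{-4}$.

### D. The $t\to Zq$ Decay

**The sum rules.** For $i=u,c$, define the measurable quantities

$$
T_i=W_{id}\hat\lambda_d+W_{is}\hat\lambda_s+nW_{ib},\qquad n=1-|W_{ub}|^2-|W_{cb}|^2 .\tag{19}
$$

In the SM, $T_i=0$ expresses the orthogonality of rows $i$ and $t$ of the CKM matrix. With FV $Z$ couplings, to the order of Eq. (11),

$$
\boxed{\;\delta_{it}=\frac1k\Big(-T_i+V_{id}G_d+V_{is}G_s\Big)-e_i\;}\tag{20}
$$

where the CKM-suppressed remainder is

$$
e_i=\sum_{j=u,c}\Big[\delta_{ij}+\frac2k\,(\delta-VLV^\dagger)_{ij}\Big]V_{jb}-V_{ib}U_{bb}.\tag{21}
$$

To derive this, note that the measured $\hat\lambda_q$ and $\lambda_q$ agree to a few percent. We may therefore write $(\lambda_q^2-\hat\lambda_q^2)/2\lambda_q=\lambda_q-\hat\lambda_q$, and Eq. (11) becomes

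$$
k\,U_{qb}=\lambda_q-\hat\lambda_q+G_q .\tag{22}
$$

Multiply by $V_{iq}$ and sum over $q=d,s$. On the left, $VU=\delta V$ and $V_{tb}\simeq1$ give

$$
\sum_qV_{iq}U_{qb}=\delta_{it}+\sum_{j=u,c}\delta_{ij}V_{jb}-V_{ib}U_{bb}.
$$

On the right, $\lambda_q-\hat\lambda_q$ is already of first order, so its coefficient $V_{iq}$ may be replaced by $W_{iq}$. Equation (7) and $WW^\dagger=1+2(\delta-VLV^\dagger)$ give

$$
\sum_qW_{iq}\lambda_q=-\sum_{j=u,c}\left[(WW^\dagger)_{ij}-W_{ib}W_{jb}^*\right]W_{jb}=-nW_{ib}-2\sum_{j=u,c}(\delta-VLV^\dagger)_{ij}V_{jb}.
$$

Combining the last three equations proves Eq. (20).

With SM diagonal couplings, $U_{bb}\simeq2\,\text{Re}(V_{cb}^*\delta_{ct})$, and $e_u$ is dominated by a term of size $0.06\,|\delta_{uc}|$. Section III C then gives $|e_u|<1.2\times10^{-5}$ in Case II and $|e_u|<7.5\times10^{-5}$ in Case III. The remainder $e_c$, and $e_u$ in Case I, change the limits by less than 1%.

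**The triangles.** We choose $W_{ud},W_{us},W_{cs},W_{cb}$ real and positive. Then

$$
W_{ub}=|W_{ub}|e^{-i\gamma},\qquad\hat\lambda_d=|\hat\lambda_d|e^{i\beta},\qquad\hat\lambda_s=-|\hat\lambda_s|e^{-i\beta_s}.
$$

The small phase of $-W_{cd}$ is negligible. We use the individual determinations in [18], not the output of a unitarity fit:

$$
\begin{gathered}
W_{ud}=0.97367(32),\quad W_{us}=0.22431(85),\quad W_{cd}=-0.221(4),\quad W_{cs}=0.975(6),\\
|W_{ub}|=3.82(20)\times10^{-3},\quad W_{cb}=41.1(1.2)\times10^{-3},\quad\gamma=65.7(3.0)^\circ,\\
|\hat\lambda_s|=41.5(9)\times10^{-3},\quad|\hat\lambda_d/\hat\lambda_s|=0.207(3),\quad\sin2\beta=0.709(11),\quad2\beta_s=0.040(16).
\end{gathered}
$$

The errors on $|W_{ub}|$ and $W_{cb}$ are already enlarged for the tension between inclusive and exclusive determinations. We find

$$
\begin{aligned}
10^3\,T_u&=(7.72+3.21i)+(-9.31+0.19i)+(1.57-3.48i)=-0.02-0.08i,\\
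10^3\,T_c&=(-1.75-0.73i)+(-40.45+0.81i)+41.03=-1.17+0.08i .
\end{aligned}\tag{23}
$$

The errors on $10^3T_u$ have the following sizes and directions in the complex plane.

| Source | $\lvert W_{ub}\rvert$ | $\gamma$ | $\lvert\hat\lambda_d/\hat\lambda_s\rvert$ | $\lvert\hat\lambda_s\rvert$ | $\beta$ | $\beta_s$ | $W_{us}$ |
|---|---|---|---|---|---|---|---|
| Size | 0.20 | 0.20 | 0.13 | 0.08 | 0.065 | 0.074 | 0.035 |
| Direction | $114^\circ$ | $24^\circ$ | $23^\circ$ | $115^\circ$ | $113^\circ$ | $90^\circ$ | $0^\circ$ |

The largest standard deviation in any direction is $\sigma_u=0.24\times10^{-3}$. The element $W_{cb}$ enters $T_u$ only through $n$, so its uncertainty is irrelevant.

For $10^3T_c$ the main errors are along the real axis: 1.2 from $W_{cb}$, 0.92 from $|\hat\lambda_s|$ and 0.25 from $W_{cs}$. Thus $\sigma_c=1.53\times10^{-3}$.

For Gaussian errors, $|T_i|\le|T_i^{\rm meas}|+1.645\,\sigma_i$ holds with probability at least 95%, whatever the phase of $T_i$. This follows by projecting the measurement on the direction of the true value. Hence

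$$
|T_u|<0.48\times10^{-3},\qquad|T_c|<3.7\times10^{-3}.\tag{24}
$$

**The measured phases.** Tree-level decays determine $\gamma$ only modulo $180^\circ$, so we must exclude the second solution. It has $\lambda_d=(10.6-3.4i)\times10^{-3}$ and $\lambda_d^2/\hat\lambda_d^2=1.7\,e^{-i81^\circ}$. The absorptive mixing amplitude is governed by tree-level decays, so $\Gamma_{12}/M_{12}\simeq-5\times10^{-3}\,\lambda_d^2/\hat\lambda_d^2$ [20]. This predicts a semileptonic asymmetry of about $+8\times10^{-3}$, against the measured $(-2.1\pm1.7)\times10^{-3}$. The second solution is therefore excluded. The signs of $\cos2\beta$ and $\cos2\beta_s$ are fixed experimentally [18].

A $Zbs$ coupling also enters the $b\to c\bar cs$ decays used to measure $\beta$ and $\beta_s$. In factorization, its size relative to the SM amplitude is

$$
\left(1-\tfrac83\sin^2\theta_W\right)\frac{L\pm R}{a_2\lambda_s},\qquad |a_2|\simeq0.25 .
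$$

At first order, only the CP-odd part of $(L\pm R)/\lambda_s$ shifts the measured phase. By Eq. (16), the shift is at most about 0.01 rad. In Cases II and III we therefore add $0.01|\hat\lambda_q|$ to the limit on $|G_q|$. This is $0.09\times10^{-3}$ for $q=d$ and $0.42\times10^{-3}$ for $q=s$.

**The limits.** Let $N_i$ be the sum of the limits on $|T_i|$, $|V_{id}G_d|$ and $|V_{is}G_s|$. Adding 95% limits linearly is conservative. We obtain:

| | Case I | Case II | Case III |
|---|---|---|---|
| $10^3N_u$ | 0.48 | $0.48+0.36+0.31$ | $0.48+2.38+2.09$ |
| $10^3N_c$ | 3.7 | $3.7+0.08+1.34$ | $3.7+0.55+9.09$ |

Equation (20) now gives

$$
|g_L^{ti}|<1.2\,g_Z\left(\frac{N_i}{4.52}+|e_i|\right),\tag{25}
$$

which yields Table I. The limit on each term of $G_q/k$ and $T_i/k$ decreases with $k$. The choice $\Lambda=1$ TeV is therefore the least restrictive one.

The factor 1.2 is our estimate of the omitted higher orders. Running of the top Yukawa coupling and of the operators lowers $k_1$ by about 10%, and hence $k$ by about 7%. Loop terms of second order in $U$ have relative size $|U_{qb}/\lambda_q|\lesssim0.1$.

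### E. Comparison with Earlier Bounds

The single-operator mixing limits of [7], for the operator with no down-type $Z$ coupling, correspond to $|g_L^{tu}|<2.5\times10^{-3}$ and $|g_L^{tc}|<1.6\times10^{-3}$. Our $tu$ limit is stronger even with all twelve couplings free.

Table 2 of [9], converted with $|g|=g_Zv^2|C|/2$, limits the real and imaginary parts to $(1.7,\,1.4)\times10^{-4}$ for $tu$ and $(7.0,\,2.2)\times10^{-4}$ for $tc$. Case I improves on the $tu$ limit for every phase. It does not improve on the $tc$ limit, where our gain is the validity of Cases II and III. Rare decays can give tighter limits on a single operator that also generates $L$, but those limits do not apply once $L$ is free.

An example shows that the single-coupling limits can fail in Case III. Take $L_{db}=-z_0$ and $R_{db}=z_0$. Then $z_\pm^d=\pm z_0$, so $B^0\to\mu\mu$ and $B\to\pi\mu\mu$ have their SM rates. Equation (17) gives

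$$
G_d=[2-\rho(k+2)]\,z_0,\qquad |G_d|\simeq1.1\times10^{-3}.
$$

Choosing $U_{db}=G_d/k$ restores the SM mixing amplitude as well. This point has $|g_L^{tu}|=1.8\times10^{-4}$, about twice the Case I limit.

Both assumptions of Section II matter. A four-quark operator at $\Lambda$ adds an unconstrained term to $G_q$. Vector-like quarks generate one through box diagrams, and it must be included when Eq. (20) is applied to such models. A non-standard diagonal top coupling $\Delta g_L^{tt}$ enters through $U_{bb}$ in Eq. (21), and adds $|V_{ib}\,\Delta g_L^{tt}|$ to the limit on $|g_L^{ti}|$. This corresponds to the rescaling of the $b$ column discussed in [21].

## IV. Conclusions and Outlook

The sum rules in Eq. (20) tie the left-handed $Ztu$ and $Ztc$ couplings to two measured unitarity triangles. Four rare $B$ decay rates bound the down-type terms that could cancel them. With all twelve complex FV couplings free, we find

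$$
\text{Br}(t\to Zu_L)<3.6\times10^{-6},\qquad\text{Br}(t\to Zc_L)<2.3\times10^{-5}.
$$

Without right-handed FV among the light quarks, the limits become $1.9\times10^{-7}$ and $3.5\times10^{-6}$.

These rates lie below the ILC projections quoted in [1], and at or below the expected HL-LHC reach of a few times $10^{-5}$ [22]. Under our assumptions, a $t\to Zq$ signal above these limits would have to be right-handed. For those couplings the direct searches remain the best probe.

In Case III, the limits are dominated by the right-handed $Zbq$ couplings. Angular and CP-violating observables in $b\to s\mu\mu$ and $b\to d\mu\mu$ could therefore move them toward the values of Case II. The Case I limit on $g_L^{tu}$ will improve with $|V_{ub}|$ and $\gamma$, independently of the $V_{cb}$ puzzle.

## References

[1] F. Abu-Ajamieh, A. Ahriche, S. Kumbhakar and N. Okada, arXiv:2507.10525.

[2] B. Grzadkowski, M. Iskrzynski, M. Misiak and J. Rosiek, arXiv:1008.4884.

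[3] G. Buchalla, G. Hiller and G. Isidori, hep-ph/0006136; A. J. Buras, F. De Fazio and J. Girrbach, arXiv:1211.1896.

[4] J. F. Kamenik, A. Korajac, M. Szewc, M. Tammaro and J. Zupan, arXiv:2306.17520.

[5] ATLAS Collaboration, arXiv:2301.11605.

[6] CMS Collaboration, arXiv:2608.19547.

[7] P. J. Fox, Z. Ligeti, M. Papucci, G. Perez and M. D. Schwartz, arXiv:0704.1482.

[8] C. Bobeth, A. J. Buras, A. Celis and M. Jung, arXiv:1703.04753.

[9] L. Silvestrini and M. Valli, arXiv:1812.10913.

[10] F. Garosi, D. Marzocca, A. Rodríguez-Sánchez and A. Stanzione, arXiv:2310.00047; S. Kala and S. Nandi, arXiv:2602.10201.

[11] S. Descotes-Genon, A. Falkowski, M. Fedele, M. González-Alonso and J. Virto, arXiv:1812.08163; A. Crivellin and M. Kirk, arXiv:2610.22490.

[12] D. King, M. Kirk, A. Lenz and T. Rauh, arXiv:1911.07856; A. J. Buras and E. Venturini, arXiv:2203.11960.

[13] A. J. Buras, S. Jäger and J. Urban, hep-ph/0102316.

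[14] R. J. Dowdall et al. (HPQCD), arXiv:1907.01025.

[15] T. Inami and C. S. Lim, Prog. Theor. Phys. **65**, 297 (1981).

[16] G. Barenboim and F. J. Botella, hep-ph/9708209.

[17] W. G. Parrott, C. Bouchard and C. T. H. Davies (HPQCD), arXiv:2207.13371, and erratum.

[18] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[19] CMS Collaboration, arXiv:2212.10311.

[20] M. Artuso, G. Borissov and A. Lenz, arXiv:1511.09466.

[21] A. Dery, arXiv:2607.13136.

[22] A. Cerri et al., arXiv:1812.07638.
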